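# Critical force and lifetime of matter-wave solitons held against gravity by spin-orbit-coupling tweezers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a one-dimensional binary condensate with the Manakov nonlinearity, held or transported against gravity $G$ by a localized spin-orbit (SO) coupling. The critical force is found exactly, for every speed of the tweezers. Above it, the center of mass of every state falls, whatever its norm $N$. Below it, heavy solitons stay trapped, even if they are perturbed or oscillate with a finite amplitude, and their holding time obeys $\ln T=[1+o(1)]N^3/(12G)$. Both bounds on $T$ are proved for the full nonlinear evolution. We also prove that nothing is held forever: for any $G>0$ and any finite-energy state of finite width, the long-time average of the norm in the tweezers vanishes. The proofs use an almost monotone energy, measured relative to a freely falling flow.

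## I. Introduction

A focused beam that induces SO coupling in a Bose-Einstein condensate can serve as tweezers for solitons. Liu *et al.* [1] proposed this scheme and computed the largest gravity force $G_{\rm cr}$ that it withstands. They fitted $G_{\rm cr}=0.6/L$ at $N=5$, where $L$ is the width of the beam, and observed that $G_{\rm cr}$ grows with the speed of the tweezers. Their quasi-particle estimate, $G_{\rm cr}\propto\Lambda_0N/L$ for SO strength $\Lambda_0$, contains undetermined constants. Later work treated SO-coupled solitons carried by moving lattices [2,3]. It is also known that a localized SO coupling can be removed by a spin rotation [4,5].

The harder question is whether a soliton stays in the trap. The gravitational energy is unbounded below, so energy conservation does not imply stability. Narrow solitons follow Newton's law for limited times [6,7]. For a small, rapidly decaying potential, Bambusi and Maspero [8] proved that the soliton's mechanical energy is almost conserved for times given by any inverse power of the small parameter. Evaporation of solitons by tunneling was studied by Carr and Castin [9] and, over finite times, by Fleurov and Soffer [10]. For a *linear* bound state in a uniform field, the tunneling exponent is classical [11,12]. We know of no earlier proof of a sharp exponential lifetime for a strongly nonlinear soliton in such a field.

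The present work supplies that proof, the exact critical force, and a theorem on the eventual loss of every state. The method combines the modulated-energy idea [13] with exponentially weighted virial identities, in the spirit of Refs. [14,15]. The new ingredient is a single multiplier that follows the tunneling tail under the barrier and the free-fall velocity beyond it.

Section II introduces the model. Section III deals with the critical force and the holding time, and Section IV with shuttle motion and the ultimate decay. Section V concludes. The multiplier is constructed in the Appendix.

## II. The model

With the Manakov nonlinearity, the main case of Ref. [1], the spinor $\Psi=(\psi_+,\psi_-)^T$ obeys

$$i\Psi_t=-\tfrac12\Psi_{xx}+i\sigma_2\left(\Lambda\partial_x+\tfrac12\Lambda_x\right)\Psi-|\Psi|^2\Psi-Gx\Psi ,\tag{1}$$

where $\Lambda=\Lambda_0e^{-(x-ct)^2/L^2}$, $\sigma_2$ is the Pauli matrix, and $\Lambda_0,L,G>0$. From now on $x$ denotes the comoving coordinate $x-ct$. Combining the boost of Ref. [1] with the rotation of Ref. [4], we put

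$$\Psi=e^{i(cx+c^2t/2+Gct^2/2)}\sum_{\sigma=\pm}\frac{e^{i\sigma\theta(x)}}{\sqrt2}\binom{1}{i\sigma}u_\sigma ,\qquad \theta=\int_0^x\Lambda\,dx .$$

Substitution gives, without approximation,

$$i\partial_tu_\sigma=-\tfrac12u_\sigma''+(V_\sigma-Gx-\rho)u_\sigma,\qquad V_\sigma=-\tfrac12\Lambda^2-\sigma c\Lambda ,\tag{2}$$

with $\rho=|u|^2=|\Psi|^2$. Reversing $c$ exchanges the components, so we take $c\ge0$. We write $V=V_+\le V_-$ and $W=V-Gx$.

The norm $N=\int\rho$ and the energy

$$E=\tfrac12\int(|u'|^2-\rho^2)+\sum_\sigma\int(V_\sigma-Gx)|u_\sigma|^2$$

are conserved. The current $j={\rm Im}\,u^\dagger u'$ satisfies

$$\rho_t+j'=0,\qquad j_t+\left(|u'|^2-\tfrac14\rho''-\tfrac12\rho^2\right)'=\sum_\sigma(G-V_\sigma')|u_\sigma|^2 .\tag{3}$$

Throughout, solutions have $u,u',xu\in L^2$. In the freely falling frame [16], Eq. (2) has smooth bounded potentials, and the usual contraction argument gives local solutions. Identities derived from Eq. (3) extend to this class by approximation with smooth data.

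The momentum $P=\int j=\frac{d}{dt}\int x\rho$ has $|\dot P|\le CN$. Conservation of $E$ and the bound $\int\rho^2\le N^{3/2}\|u'\|$ then give

$$\|u'\|\le K_1(1+t),\qquad \int|x|\rho\le K_2(1+t)^2 ,\tag{4}$$

where the second estimate uses $\frac d{dt}\int\sqrt{1+x^2}\,\rho\le\sqrt N\|u'\|$. In particular, solutions are global.

The free soliton of norm $N$ is $\kappa\,{\rm sech}\,\kappa x$, with $\kappa=N/2$. Its energy is $-N^3/24$ and its chemical potential is $-\lambda=-N^2/8$.

## III. Held and transported solitons

### A. Results

#### 1. The critical force

Define

$$G_{\rm cr}(c)=\max_{x,\sigma}V_\sigma'(x)=\frac{2\Lambda_0}{L}\max_{\zeta>0}\ \zeta e^{-\zeta^2}\left(\Lambda_0e^{-\zeta^2}+|c|\right).\tag{5}$$

The maximum is attained for $\sigma=+$. Hence $W$ has a well if and only if $G<G_{\rm cr}$.

Fix an interval $I=[x_-,x_+]$ and a number $h$. We call an initial state of norm $N$ *admissible* if

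$$E\le-\frac{N^3}{24}+hN,\qquad \int_{x\notin I}\left[|u'|^2+(1+x^2)\rho\right]\le\frac1N .\tag{6}$$

An example is $u_+=\kappa e^{ipx}{\rm sech}\,\kappa(x-\xi_0)$, $u_-=0$, with $\xi_0$ inside $I$, $p^2/2+W(\xi_0)<h$, and $N$ large. All sufficiently close states of the same norm are admissible too. For $c=0$ any constant polarization of $u$ may be used, which includes the semidipole and mixed-mode types of Ref. [1].

The *holding time* $T$ is the first time at which the norm outside $I$ reaches $N^{-3/4}$.

In this section $\Lambda_0,L,c,G,I,h$ are fixed. The constants $C$, and the terms $o(\cdot)$ as $N\to\infty$, are uniform over admissible states and over the indicated times. For admissible states, the derivation of Eq. (4) gives $K_1\le CN^{3/2}$ and $K_2\le CN^2$.

**Theorem 1.** *For every solution and every $N$, the center of mass $X=N^{-1}\int x\rho$ obeys $\ddot X\ge G-G_{\rm cr}$. If $G>G_{\rm cr}$, admissible states of large norm have $T\le C$.*

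For quiescent tweezers,

$$G_{\rm cr}(0)=\frac{\Lambda_0^2}{\sqrt e\,L}\approx0.607\,\frac{\Lambda_0^2}{L}.$$

With $\Lambda_0=1$, this matches the numerical fit $0.6/L$ of Ref. [1]. It also shows that the estimate $G_{\rm cr}\propto\Lambda_0N/L$ cannot persist at large $N$. For moving tweezers, $G_{\rm cr}$ increases strictly with $|c|$ and is asymptotic to $\sqrt{2/e}\,\Lambda_0|c|/L$.

#### 2. The holding time

For every $G<G_{\rm cr}$ one can choose $I$ and $h$ so that

$$\min_IW<h<\min\{W(x_-),W(x_+)\}.\tag{7}$$

Let $\xi(t)$ be a median of the density, and put $S=N^3/(12G)$.

**Theorem 2.** *Assume Eq. (7). Then, for all admissible states,*

$$\ln T=[1+o(1)]\,\frac{N^3}{12G}.\tag{8}$$

*For each fixed $\eta>0$ and all $t\le e^{(1-\eta)S}$, the norm outside $I$ is at most $C/N$, the center satisfies $W(\xi)\le h+o(1)$, and*

$$\sup_\zeta\left|\kappa^{-2}\rho(\xi+\zeta/\kappa,t)-{\rm sech}^2\zeta\right|=o(1).\tag{9}$$

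Thus the threshold (5) is sharp. The exponent $S=2(2\lambda)^{3/2}/(3G)$ is the one that the linear tunneling formula suggests for binding energy $\lambda$. The theorem shows that neither shuttle motion nor the self-interaction of the emitted matter changes it. The parameters of the tweezers decide whether the soliton is held, but they drop out of the leading exponent.

### B. The derivation

#### 1. The soliton's profile

Put $f=|u|$, $M(x)=\int_{-\infty}^x\rho$, and $\Phi=f'+(M-\kappa)f$. Integration by parts gives an identity of the Bogomolny type,

$$\tfrac12\int(f'^2-f^4)+\frac{N^3}{24}=\tfrac12\|\Phi\|^2.\tag{10}$$

**Lemma 1.** *Suppose $\frac12\|\Phi\|^2\le\Delta\le CN^{5/4}$, and let $d=N^{-1/2}$. Then Eq. (9) holds. The norms $m_\pm$ contained in $\pm(x-\xi)>d$ satisfy $\lambda m_\pm\le\Delta+o(N)$.*

*Proof.* Integrating $[\rho-M(N-M)]'=2f\Phi$ from either infinity gives

$$|\rho-M(N-M)|\le\sqrt{8\Delta\min(M,N-M)} .$$

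In the variable $\zeta=\kappa(x-\xi)$, the function $\Theta=M/\kappa-1$ therefore obeys $\Theta_\zeta=1-\Theta^2+o(1)$, with $\Theta(0)=0$. Since $\Theta$ is monotone and $|\Theta|\le1$, it tends to $\tanh\zeta$ uniformly. Then $\Theta_\zeta=\rho/\kappa^2$ tends to ${\rm sech}^2\zeta$, which is Eq. (9).

For $x\ge\xi$, the tail $m=N-M$ satisfies, wherever it is positive,

$$-2(\sqrt m)'\ge(N-m)\sqrt m-\sqrt{8\Delta}.$$

Using $N-m\ge\kappa$ on $[\xi,\xi+d/2]$, we find $m(\xi+d/2)<1$. Using $N-m\ge N-1$ on the next interval of length $d/2$, we find

$$\sqrt{m_+}\le e^{-(N-1)d/4}+\sqrt{8\Delta}/(N-1).$$

This proves the claim for $m_+$. The left tail is treated in the same way. ∎

#### 2. The energy relative to a falling flow

Let $k(x)>0$ be an increasing velocity field. Put $D=\partial_x-ik$ and $U=k^2/2-Gx$, and define

$$F=E-\int kj+\int k^2\rho=\Delta-\frac{N^3}{24}+\sum_\sigma\int(V_\sigma+U)|u_\sigma|^2,\tag{11}$$

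where $\Delta=\frac12\int(|Du|^2-\rho^2)+N^3/24$. Since $\rho|Du|^2\ge|u^\dagger Du|^2$, Eq. (10) yields

$$\Delta\ge\tfrac12\|\Phi\|^2+\tfrac12\int\frac{(j-k\rho)^2}{\rho}.\tag{12}$$

If $k$ approaches the free-fall velocity, $U$ is almost bounded below, unlike $-Gx$.

By Eq. (3), the dissipation $\mathcal D=-\dot F$ is

$$\mathcal D=\int\Big[k'\big(|Du|^2-k^2\rho-\tfrac12\rho^2\big)-\tfrac14k'''\rho+k\sum_\sigma(G-V_\sigma')|u_\sigma|^2\Big].$$

Set $w=\sqrt{k'}$ and $v=we^{-i\int k}u$. Integration by parts turns this into

$$\mathcal D=\int\Big[|v'|^2+\big(q-\tfrac12\rho\big)|v|^2-\frac{k}{k'}\sum_\sigma V_\sigma'|v_\sigma|^2\Big],\qquad q=\frac12\Big(\frac{w'}w\Big)'+\frac{Gk}{k'}-k^2.\tag{13}$$

The next lemma is proved in the Appendix.

**Lemma 2.** *Fix $g\in(0,G)$ and $B\ge1$. For large $a$ and $a^{-5/4}\le\delta\le1$, there is a function $k>0$ with $k'>0$ and with bounded $k',k'',k'''$, such that, as $a\to\infty$:*

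1. *$w'/w=[1+o(1)]a$ uniformly for $x\le a$. For $|x|\le a$, both $\ln k$ and $\ln k'$ equal $-[1+o(1)]\,2a^3/(3g)$.*
2. *$q\ge a^{-5/4}/C$ everywhere. If $\delta=1$, then $q\ge B$ for all sufficiently large $x$.*
3. *$k^2\le1+2G\max(x-a,0)$ and $U\ge-[1+o(1)]Ga^2/(2g)-C\delta\ln(2+|x|)$.*
4. *$\int(k/k')\max_\sigma|V_\sigma'|\le C/a$.*

Write $y=|v|=wf$. By property 4 and $\sup y^2\le\|y\|\|y'\|$, the last term in $\mathcal D$ is at most $\frac12\|y'\|^2+Ca^{-2}\|y\|^2$ in modulus. Property 2 then gives

$$2\mathcal D\ge\int\left[y'^2+(q-\rho)y^2\right].\tag{14}$$

Two inequalities control the attractive term. On a half-line $J$ one has $\sup_Jy^2\le2\|y\|_J\|y'\|_J$. Hence, for any $\Omega\ge0$ with $\int_J\Omega\le m$,

$$\int_J\Omega y^2\le\tfrac12\int_Jy'^2+2m^2\int_Jy^2.\tag{15}$$

Next, if $-\infty\le x_1<a$ and $\mu=\int_{x_1}^a\rho\le a/8$, then

$$Z\equiv\int_{x_1}^a\rho y^2\le\int_{x_1}^ay'^2+2\mu\,y(x_1)^2.\tag{16}$$

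To prove this, put $n(x)=\int_x^a\rho$ and $Z_1=\int n\rho w^2$, with all integrals taken over $[x_1,a]$. Integration by parts and $w'\ge aw/2$ give $Z_1\ge(a/2)\int n^2w^2$. The Cauchy–Schwarz inequality gives $Z_1^2\le Z\int n^2w^2$, so $Z_1\le2Z/a$. Since $\int n^2y^2\le\mu Z_1$,

$$Z=\mu y(x_1)^2+2\int nyy'\le\mu y(x_1)^2+\frac Z2+\frac{4\mu}a\int y'^2,$$

which implies Eq. (16).

#### 3. The lower bound on the holding time

Apply Lemma 2 with $a=\alpha\kappa$, $\delta=a^{-5/4}$ and $B=1$, where $\alpha\in(0,2)$ is fixed. Put $\nu=G\alpha^2/g$. Then

$$\frac{Ga^2}{2g}=\nu\lambda,\qquad\frac{2a^3}{3g}=\alpha\nu S.$$

On $I$, $k$ is exponentially small, and outside $I$ we can use Eq. (6) and property 3. Thus $F(0)\le-N^3/24+hN+o(1)$.

Let $t_*=e^{12S}$. Let $T_1\le\min(T,t_*)$ be the largest time up to which $F\le F(0)+1$. We use $\ln(2+|x|)\le\ln(2+t_*^3)+|x|/t_*^3$, Eq. (4), and $\delta S=o(\lambda)$. Property 3 then gives, for $t\le t_*$ and any $x_0$,

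$$\int_{x_0}^\infty(V+U)\rho\ge-[\nu+o(1)]\lambda\int_{x_0}^\infty\rho-1.\tag{17}$$

On $x\le x_++1$ we also have $V+U\ge W\ge-C$. Taking $x_0=x_+$ and using Eq. (11), we obtain

$$\Delta\le CN^{5/4},\qquad F\ge-CN^3\qquad(t\le T_1).\tag{18}$$

So Lemma 1 applies on $[0,T_1]$, and $\xi\in I$ there. Up to this point $\alpha$ and $g$ were arbitrary.

Now choose $\alpha<1$ and $G\alpha^2<g<G$, so that $\alpha^2<\nu<1$. By Lemma 1, $m_\pm=O(N^{-3/4})$, and therefore

$$\int_{-\infty}^{\xi+d}(V+U)\rho\ge NW(\xi)-o(N).$$

For the remaining region use Eq. (17) with $x_0=\xi+d$, together with $\lambda m_+\le\Delta+o(N)$. Equation (11) becomes

$$[1-\nu+o(1)]\,\Delta+NW(\xi)\le Nh+o(N).\tag{19}$$

Consequently $\Delta\le CN$ and $W(\xi)\le h+o(1)$.

On $[x_+,\infty)$ the norm is at most $N^{-3/4}$, and $2N^{-3/2}\le q$. By Eq. (15), this half-line contributes a nonnegative amount to Eq. (14). Since $\rho\le CN^2$ by Eq. (9),

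$$\dot F\le\tfrac12\int_{-\infty}^{x_+}k'\rho^2\le CN^3k'(x_+)=e^{-[\alpha\nu+o(1)]S}\qquad(t\le T_1).\tag{20}$$

Assume now Eq. (7), and take $\alpha$ so close to 1 that $\alpha\nu>1-\eta$. By Eq. (19), $\xi$ stays at a fixed distance from the ends of $I$. Lemma 1 then bounds the norm outside $I$ by $C/N$, which is less than $N^{-3/4}$. By Eq. (20), $F\le F(0)+o(1)$ for $t\le\min(T_1,e^{(1-\eta)S})$.

Neither stopping condition can therefore be met by the time $e^{(1-\eta)S}$. This proves the lower bound in Eq. (8) and the second part of Theorem 2.

#### 4. The upper bound on the holding time

Now take $1<\alpha<2$ and $g<G$ with $\alpha\nu<2$. Equation (18) and Lemma 1 remain valid on $[0,T_1]$.

Let $x_1=\xi+R/\kappa$, where $R$ is a large fixed number. Then $\mu\le\kappa[1-\tanh R+o(1)]\le a/8$. Apply Eq. (16) on $[x_1,a]$ and Eq. (15) on $[a,\infty)$. Equation (14) gives

$$2\mathcal D\ge\int_{-\infty}^{x_1}(y'^2-\rho y^2)-2\mu\,y(x_1)^2.$$

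Here $y'=w[\Phi+(w'/w+\kappa-M)f]$ and $\|\Phi\|^2=o(\kappa^3)$. The ratio $w^2(x)/w^2(\xi)$ tends to $e^{2\alpha\zeta}$ locally uniformly, and it is at most $e^{\alpha\zeta}$ for $\zeta<0$. Lemma 1 and dominated convergence give

$$\begin{aligned}\frac{2\mathcal D}{\kappa^3k'(\xi)}\ge{}&\int_0^Re^{2\alpha\zeta}(\alpha-\tanh\zeta)^2{\rm sech}^2\zeta\,d\zeta-\int_{-\infty}^Re^{2\alpha\zeta}{\rm sech}^4\zeta\,d\zeta\\&-2(1-\tanh R)\,e^{2\alpha R}\,{\rm sech}^2R-o(1).\end{aligned}$$

As $R\to\infty$, the first integral diverges because $\alpha>1$. The next two terms stay bounded because $\alpha<2$. Fixing $R$ large enough, we obtain

$$-\dot F\ge k'(\xi)=e^{-[\alpha\nu+o(1)]S}\qquad(t\le T_1).$$

Thus $F$ decreases, and $T_1=\min(T,t_*)$. By Eq. (18), the total decrease is at most $CN^3$. Hence $T_1\le e^{[\alpha\nu+o(1)]S}<t_*$, so $T=T_1$. Letting $\alpha\to1$ and $g\to G$ after $N\to\infty$ completes the proof of Theorem 2. ∎

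#### 5. Supercritical gravity

Integrating Eq. (3) gives $N\ddot X=\dot P\ge(G-G_{\rm cr})N$, which is the first claim of Theorem 1.

For the second claim, take $\alpha=1/2$ and $g=G/2$, so that $\nu=1/2$. Equations (19) and (20) did not use Eq. (7). They show that $T_1\ge\min(T,N)$ and that $\Delta\le CN$ up to that time. Equations (12) and (4) and property 3 then give

$$|P|\le\sqrt{2N\Delta}+\int k\rho\le CN+N^{-3/8}\Big(\int k^2\rho\Big)^{1/2}\le CN+CN^{5/8}(1+t).$$

On the other hand, $P(t)-P(0)\ge(G-G_{\rm cr})Nt$. For $G>G_{\rm cr}$ and large $N$, this forces $T\le C$. ∎

## IV. Long-time dynamics

### A. Shuttle motion

Suppose that gravity is switched on suddenly while the soliton rests at $x=0$. One can satisfy Eq. (7) with $0\in I$ and $h>W(0)$ whenever

$$G<G^{\rm d}=\max_{x>0}\frac{V(x)-V(0)}{x}.$$

Theorem 2 then guarantees trapping for the time (8). For $c=0$, $G^{\rm d}\approx0.451\Lambda_0^2/L$, which equals $0.226$ for $\Lambda_0=1$ and $L=2$. The simulations of Ref. [1], at the moderate norm $N=5$, place the threshold between $0.20$ and $0.21$.

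### B. The ultimate decay

The next result needs neither a large norm nor closeness to a soliton.

**Theorem 3.** *For every $G>0$, every $c$, every solution, and every bounded interval $J$,*

$$\lim_{t\to\infty}\frac1t\int_0^t\!\int_J\rho\,dx\,dt'=0.$$

In particular, there are no stationary, periodic or quasiperiodic trapped states in our solution class. On the infinite line, the stationary solitons computed in Ref. [1] can only be metastable.

*Proof.* Constants may now depend on the solution. Let $\langle\cdot\rangle$ denote the upper limit of the time average. If $U\ge-C\ln(2+|x|)$, then Eqs. (4), (11) and (12) and Jensen's inequality give $F\ge-C\ln(2+t)$. Hence

$$\langle\mathcal D\rangle\le0.\tag{21}$$

*Step 1: the mean tail is exponentially small.* Define $k$ by

$$x=R+b_0\ln k+\frac{k^2-1}{2G}.$$

Then $U={\rm const}-Gb_0\ln k$, so Eq. (21) applies. Equation (A1) with $b=b_0$ gives $q\ge Gb_0-3/(2b_0^2)$. We fix $b_0\ge1$ so that $q\ge N^2/8+1$.

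We have $k\le Ce^{(x-R)/b_0}$ and $\frac12\int\rho|v|^2\le\frac12\|v'\|^2+\frac18N^2\|v\|^2$. Equation (13) therefore gives

$$\mathcal D\ge\tfrac12\int(|v'|^2+|v|^2)-Ce^{-R/b_0}.$$

On $[R,R+1]$, the functions $k$, $1/w$ and $w'/w$ are bounded independently of $R$. By Eq. (21),

$$\langle A_R\rangle\le Ce^{-R/b_0},\qquad A_R=\int_R^{R+1}(|u'|^2+\rho).\tag{22}$$

*Step 2: the tail is small at most times.* Let $Y_R=\int\phi\rho$ with $\phi=e^{x/\ell}\chi(x-R)$. Here $\chi$ is smooth and nonincreasing, equals 1 on $x\le0$, and vanishes on $x\ge1$. By Eq. (3),

$$\ddot Y_R=\int\Big[\phi''\big(|u'|^2-\tfrac12\rho^2\big)-\tfrac14\phi''''\rho+\phi'\sum_\sigma(G-V_\sigma')|u_\sigma|^2\Big].$$

On each unit interval, $\int\rho^2\le N\sup\rho\le\frac12\int|u'|^2+C\int\rho$. For $\ell\ge1$, the first two terms, integrated over $x\le R$, are thus at least $-C\ell^{-2}Y_R$. Gravity supplies the factor $G/\ell$ in that region, and the term with $V_\sigma'$ is bounded there. Fixing $\ell\ge2b_0$ large, we find

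$$\ddot Y_R\ge\omega^2(Y_R-Y_*)-\epsilon_R,\qquad\omega^2=\frac G{2\ell},\qquad\epsilon_R=Ce^{R/\ell}A_R,$$

with $Y_*\ge0$ independent of $R$.

The function $Y_R$ is bounded in time, and $\epsilon_R$ grows at most polynomially by Eq. (4). The maximum principle gives

$$Y_R(t)-Y_*\le Y_R(0)e^{-\omega t}+\frac1{2\omega}\int_0^\infty e^{-\omega|t-t'|}\epsilon_R(t')\,dt'.$$

Averaging and using Eq. (22), we get $\langle\max(Y_R-Y_*,0)\rangle\le Ce^{-R/(2b_0)}$. The left side is nondecreasing in $R$, so it vanishes for every $R$. Thus, for each $R$, outside a set of times of zero density,

$$\int_a^R\rho\le m_a\equiv(Y_*+1)e^{-a/\ell}\qquad\text{for all }a<R.\tag{23}$$

*Step 3: the trap empties.* Apply Lemma 2 with $g=G/2$, $\delta=1$ and $B=8N^2+1$. Choose $a\ge8N$ so large that $8m_a^2\le\inf q$, which property 2 permits. Then choose $R>a$ such that $q\ge B$ for $x\ge R$.

In Eq. (14), use Eq. (16) on $(-\infty,a]$. Use Eq. (15) twice: for $\Omega=\rho\mathbf 1_{[a,R]}$ on $[a,\infty)$, and for $\Omega=\rho$ on $[R,\infty)$. Whenever Eq. (23) holds, this gives

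$$2\mathcal D\ge\tfrac12\int qy^2.$$

At the exceptional times, the same estimates hold with $m=N$ in place of $m_a$. This costs only a constant, because $\|y\|^2\le N\sup k'$.

These times have zero density, so Eq. (21) yields $\langle\int qk'\rho\rangle=0$. Since $qk'$ has a positive lower bound on $J$, the theorem follows. ∎

## V. Conclusion

We have determined the exact critical force of SO-coupling tweezers, Eq. (5), at every transport speed. Above it, the holding time of heavy solitons stays bounded. Below it, the holding time is $\exp\{[1+o(1)]N^3/(12G)\}$. Every state is eventually lost, in the time-averaged sense.

The results have three limitations. Theorem 2 is asymptotic in $N$ and does not locate the stability boundary at moderate norms. The time $T$ marks the onset of losses, and we have not found the sharp time for complete evaporation. The Manakov nonlinearity is assumed throughout. For a relative cross-interaction strength $\gamma>-1$, the subspace $u_-=0$ remains invariant, and the theorems hold within it after rescaling $u_+$, with $N$ replaced by $(1+\gamma)N/2$. Stability against perturbations leaving that subspace is not addressed for $\gamma\ne1$.

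## Appendix: Construction of the multiplier

We prove Lemma 2. Use $s=\ln k$ as the parameter, with dots now denoting $d/ds$. For a positive function $b(s)$, define $x(s)$ by

$$\dot x=\frac k{k'}=r\equiv b+z,\qquad z=\frac{e^{2s}}G .$$

Direct differentiation gives

$$\frac{w'}w=\frac{1-\dot r/r}{2r},\qquad\dot U=-Gb,\qquad q=Gb-\frac{\dot b+\ddot b+6z}{4r^3}+\frac{(\dot b+2z)^2}{2r^4}.\tag{A1}$$

**The choice of $b$.** Fix $B_0\ge2B/G$ with $(G-g)B_0^3\ge24$. Let $\beta(\tau)$ solve

$$\frac{d\beta}{d\tau}=H(\beta)\equiv\frac{4g\beta^4(1-\beta/B_0)}{1+16g\beta^3},\qquad\beta(0)=\frac{B_0}2.$$

It increases from $0$ to $B_0$, and $\beta\sim(12g|\tau|)^{-1/3}$ as $\tau\to-\infty$. We can therefore fix $s_0\ge0$ such that

$$3e^{2(\tau-s_0)}\le G(G-g)\beta(\tau)^4\qquad(\tau\le0).\tag{A2}$$

Define $\tau_*$ by $\beta(\tau_*)=1/(2a)$, and put $s_*=\tau_*-s_0-1$. Then $s_*=-[1+o(1)]\,2a^3/(3g)$. Set

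$$\tau(s)=\begin{cases}\tau_*,&s\le s_*,\\ s+s_0+e^{s_*-s},&s\ge s_*.\end{cases}$$

This function is $C^1$, with a bounded, piecewise continuous second derivative. It satisfies $\tau\ge s+s_0$, $0\le\dot\tau\le1$ and $\dot\tau+\ddot\tau\le1$.

Finally, take

$$b(s)=\beta(\tau(s))\left[\delta+(1-\delta)\chi(s-s_1)\right],\qquad x(s_*)=a,$$

where $\chi$ is the cutoff of Section IV and $s_1\ge0$ is a constant fixed below. The function $x(s)$ maps the real line onto itself. For fixed $a$, the quantities $k/r$, $1/r$, $\dot r/r$ and $\ddot r/r$ are bounded, so $k'$, $k''$ and $k'''$ are bounded.

**Property 1.** For $x\le a$, we have $b=1/(2a)$, and $z$ is exponentially small. So Eq. (A1) gives $w'/w=[1+o(1)]a$. For $|x|\le a$, one has $s=s_*+O(a^2)$ and $k'=k/r$, which gives the two logarithms.

**Property 2.** For $s\le s_1$, the bound $dH/d\beta\le16g\beta^3$ gives

$$\dot b+\ddot b\le H(b)(1+16gb^3)\le4gb^4 .$$

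Hence $q\ge(G-g)b-3z/(2r^3)$.

Moreover, $3z/r^3\le(G-g)b$. For $\tau\le0$ this follows from Eq. (A2). For $\tau\ge0$ it follows from $z/r^3\le b^{-2}$ and $b\ge B_0/2$. Thus $q\ge(G-g)/(4a)$ for $s\le s_1$.

For $s\ge s_1$, the functions $b,\dot b,\ddot b$ are bounded uniformly in $a$, $\delta$ and $s_1$. Equation (A1) then reads $q=Gb+1/(2z^2)+O(z^{-3})$. Fixing $s_1$ large, we obtain $q\ge Gb\ge\delta B$.

**Property 3.** The bound on $k^2$ follows from $k(a)<1$ and $(k^2)'=2k^2/r\le2G$. For $x\le a$, we have $U\ge-Ga$. For $x>a$ we integrate $\dot U=-Gb$. Since $\int_{s_*}^\infty(1-\dot\tau)\,ds=1$,

$$\int_{s_*}^{s_1+1}b\,ds\le\int_{1/(2a)}^{B_0/2}\frac{\beta\,d\beta}{H(\beta)}+C=[1+o(1)]\frac{a^2}{2g}.$$

Beyond $s_1+1$, one has $b\le\delta B_0$ and $s\le\frac12\ln(1+2G|x|)$, which gives the logarithmic term.

**Property 4.** For $x\le a$, we have $r\le1/a$. For $x>a$, we have $r\le C(1+x)$, while $V_\sigma'$ decays like a Gaussian. ∎
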